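\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BCx}{\BC^{\times}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bfJ}{\mathbb{J}}
\newcommand{\dx}{d^{\times}\!}
\renewcommand{\Re}{\mathrm{Re}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Whittaker-Plancherel Inversion]{A Short Proof of the Whittaker-Plancherel Inversion Formula for $\mathrm{SL}_2(\mathbb{C})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this note, we deduce the Whittaker-Plancherel inversion formula of Qi and Yang for $\mathrm{SL}_2(\mathbb{C})$ from ordinary Fourier inversion. The Bessel coefficients of a test function are shown to form the Mellin transform of a Schwartz function on $\mathbb{C}^2$ restricted to a hyperbola. The Plancherel density then enters through the Jacobian of the map from the roots of a quadratic polynomial to its coefficients.
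\end{abstract}

\maketitle

\section{Introduction}

Let $G=\SL_2(\BC)$, and write
\begin{align*}
n(u)=\begin{pmatrix}1&u\\&1\end{pmatrix},\qquad
s(z)=\begin{pmatrix}z&\\&z^{-1}\end{pmatrix},\qquad
w=\begin{pmatrix}&-1\\1&\end{pmatrix}.
\end{align*}
The measure $du$ on $\BC$ is twice the Lebesgue measure, and $\dx z=dz/|z|^2$. We normalize the Haar measure on $G$ by $dg=|z|^{-4}\,du\,dv\,\dx z$ on the open Bruhat cell of elements $g=n(u)s(z)w\,n(v)$.

Fix $\lambda\in\BCx$ and put $\psi_\lambda(u)=\exp(4\pi i\,\Re(\lambda u))$. A function $f\in C_c^\infty(G)$ has the \emph{Whittaker-Fourier coefficient}
\begin{align*}
W_{\psi_\lambda}(f)=\int_{\BC}f(n(u))\psi_\lambda(u)\,du .
\end{align*}

The unitary characters of $\BCx$ are
\begin{align*}
\chi_{t,m}(y)=|y|^{2it}(y/|y|)^m,\qquad t\in\BR,\ m\in\BZ,
\end{align*}
and $\pi_{it,m}$ denotes the principal series of $G$ unitarily induced from $\chi_{t,m}$. Its Bessel function is built from
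\begin{align*}
J_\nu(z)=\sum_{k=0}^\infty\frac{(-1)^k(z/2)^{\nu+2k}}{k!\,\Gamma(\nu+k+1)},\qquad
J_{it,m}(z)=J_{-it-\frac12m}(z)\,J_{-it+\frac12m}(\bar z),
\end{align*}
where $\arg\bar z=-\arg z$. Namely, set
\begin{equation}\label{eq: defn of JJ}
\bfJ_{it,m}(z)=\begin{cases}
\big(J_{it,m}(z)-J_{-it,-m}(z)\big)/(i\sinh\pi t), & m\text{ even},\\
\big(J_{it,m}(z)+J_{-it,-m}(z)\big)/(i\cosh\pi t), & m\text{ odd},
\end{cases}
\end{equation}
the first expression being extended to $t=0$ by continuity, and define on the open cell
\begin{align}\label{eq: defn of j}
j_{\pi_{it,m},\psi_\lambda}\big(n(u)s(z)w\,n(v)\big)=2\pi^2|\lambda z|^2\,\bfJ_{it,m}(4\pi\lambda z)\,\psi_\lambda(u+v).
\end{align}
The \emph{Bessel coefficients} of $f$ are the integrals
\begin{align*}
J_{\pi_{it,m},\psi_\lambda}(f)=\int_G f(g)\,j_{\pi_{it,m},\psi_\lambda}(g)\,dg .
\end{align*}
Their absolute convergence will be checked in \S\ref{sec: integral representation}.

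All these normalizations are those of Qi and Yang \cite{QY}. Our purpose is to give a short proof of their main theorem.

\begin{thm}[Qi and Yang]\label{thm: main}
Every $f\in C_c^\infty(G)$ satisfies
\begin{align}\label{eq: main}
W_{\psi_\lambda}(f)=\frac1{32\pi^4|\lambda|^2}\sum_{m=-\infty}^{\infty}\int_{-\infty}^{\infty}J_{\pi_{it,m},\psi_\lambda}(f)\,(t^2+m^2/4)\,dt .
\end{align}
The right-hand side converges absolutely. In fact, $J_{\pi_{it,m},\psi_\lambda}(f)=O\big((1+t^2+m^2)^{-A}\big)$ for every $A\geqslant0$.
\end{thm}

Since $\bfJ_{it,m}(-z)=(-1)^m\bfJ_{it,m}(z)$, the terms with $m$ odd vanish for even $f$. This gives the formula for $\mathrm{PSL}_2(\BC)$.

\begin{cor}
If $f\in C_c^\infty(G)$ satisfies $f(-g)=f(g)$, then
\begin{align*}
W_{\psi_\lambda}(f)=\frac1{32\pi^4|\lambda|^2}\sum_{d=-\infty}^{\infty}\int_{-\infty}^{\infty}J_{\pi_{it,2d},\psi_\lambda}(f)\,(t^2+d^2)\,dt .
\end{align*}
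\end{cor}

\subsection*{Remarks}

The proof in \cite{QY} follows the plan of Baruch and Mao \cite{BaM} for $\SL_2(\BR)$. An orbital integral of $f$ is recovered from the Bessel coefficients by the inversion theorem of Bruggeman, Motohashi and Lokvenec-Guleska \cite{BrM,LG}, and $W_{\psi_\lambda}(f)$ is then read off from Jacquet's asymptotic formula \cite[\S7]{Jac}. This requires extending the inversion theorem beyond compact support and bounding $\bfJ_{it,m}$ uniformly in $t$ and $m$.

Another route, available for general reductive groups, starts from Harish-Chandra's Plancherel theorem. See Sakellaridis and Venkatesh \cite[\S6.3]{SV}, Beuzart-Plessis \cite[Proposition 2.14.2]{BP} and Wallach \cite{Wal}. To reach \eqref{eq: main} in that way, one must also identify the Bessel distributions with the explicit kernels \eqref{eq: defn of j}, as is done by Chai and Qi \cite{CQ}, and match the normalizations.

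The argument below uses none of these results. Its tools are Fourier inversion, the Gaussian integral, and an integral representation of $\bfJ_{it,m}$ for fixed $(t,m)$. The last is known (\cite[Theorem 12.1]{BrM}, \cite[Corollary 6.17]{Qi}), and we derive it from textbook formulae in Appendix \ref{appendix}.

Several ideas are borrowed. Inverting a Mellin transform on the torus and applying the Laplacian at the identity is the method of Gelfand and Naimark for the Plancherel formula of $G$ (see \cite[\S XI.2]{Kna}). Working on the opposite cell, and using a Gaussian Fourier transform in place of stationary phase, both go back to Jacquet \cite[\S7]{Jac}, whose argument is reproduced in \cite[\S3]{QY}. Taking a Fourier transform of Kuznetsov data in the trace variable $y+y^{-1}$ is the idea behind the transfer of Rudnick \cite{Rud} and Sakellaridis \cite{Sak}. What we have not found in the literature is the formula \eqref{eq: defn of F} for the inverse Mellin transform of the Bessel coefficients. It makes both their decay and their total Plancherel mass evident.

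\subsection*{Assumptions}

We make two reductions.

First, we take $\lambda=1$. Indeed, let $h=s(\sqrt\lambda)$ and $f_\lambda(g)=f(h^{-1}gh)$. Conjugation by $h$ multiplies each of the coordinates $u,z,v$ by $\lambda$, so it preserves $dg$ and
\begin{align*}
W_{\psi_1}(f_\lambda)=|\lambda|^2W_{\psi_\lambda}(f),\qquad J_{\pi_{it,m},\psi_1}(f_\lambda)=J_{\pi_{it,m},\psi_\lambda}(f).
\end{align*}
From now on we write $\psi$, $W(f)$, $j_{t,m}$ and $J_{t,m}(f)$ for the objects with $\lambda=1$. Note that $du$ is self-dual for $\psi$.

Second, we take $f$ to be supported in the open set $\Omega$ of matrices with nonzero upper left entry. The first column of a matrix in $G$ is nonzero, so $G=\Omega\cup n(1)\Omega$. As $\psi(1)=1$, neither $W(f)$ nor $J_{t,m}(f)$ changes when $f(g)$ is replaced by $f(n(1)g)$. A partition of unity therefore reduces the general case to this one.

\section{Bessel coefficients as oscillatory integrals}

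\subsection{Coordinates}

We parametrize $\Omega$ by $(r,a,v)\in\BC\times\BCx\times\BC$ through
\begin{align*}
g(r,a,v)=\begin{pmatrix}a&\\r/a&1/a\end{pmatrix}n(v),
\end{align*}
and put
\begin{align*}
S(r,a)=\int_{\BC}f(g(r,a,v))\psi(v)\,dv .
\end{align*}
This function is smooth and compactly supported on $\BC\times\BCx$. Extended by zero, it lies in $C_c^\infty(\BC^2)$, and
\begin{align}\label{eq: S(0,1)}
S(0,1)=W(f).
\end{align}

For $r\neq0$, matrix multiplication gives
\begin{align*}
g(r,a,v)=n(a^2/r)\,s(a/r)\,w\,n(v+1/r).
\end{align*}
The map $(r,a)\mapsto(a^2/r,a/r)$ has complex Jacobian $a^2/r^3$, so $dg=|a|^{-2}\,dr\,da\,dv$. Hence \eqref{eq: defn of j} yields
\begin{align}\label{eq: J in coordinates}
J_{t,m}(f)=2\pi^2\iint S(r,a)\,\psi\Big(\frac{a^2+1}{r}\Big)\,\bfJ_{it,m}\Big(\frac{4\pi a}{r}\Big)\,\frac{da\,dr}{|r|^2}.
\end{align}

\subsection{An integral representation}\label{sec: integral representation}

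Throughout, a variable $y\in\BCx$ is written as $y=e^{x+i\theta}$, so that $\dx y=2\,d\theta\,dx$ and $\chi_{t,m}(y)=e^{2itx+im\theta}$. For $z\in\BCx$, let
\begin{align*}
I_{t,m}(x,z)=\int_0^{2\pi}\chi_{t,m}(y)\,\psi\big(-z(y+y^{-1})\big)\,d\theta .
\end{align*}
Bessel's integral \cite[\S2.2]{Wat} reads
\begin{align}\label{eq: Bessel's integral}
\int_0^{2\pi}e^{in\theta-i\,\Re(Ze^{i\theta})}\,d\theta=2\pi(-i)^n(Z/|Z|)^{-n}J_n(|Z|),\qquad n\in\BZ,\ Z\in\BCx .
\end{align}
Apply it with $Z=4\pi(ze^x+\bar ze^{-x})$, for which $|Z|\geqslant8\pi|z\sinh x|$. Since $J_m(u)\ll_m u^{-1/2}$ for $u>0$ \cite[\S7.21]{Wat}, we get
\begin{align}\label{eq: bound for I}
I_{t,m}(x,z)\ll_m|z\sinh x|^{-1/2}.
\end{align}
The right-hand side is integrable in $x$ over $\BR$.

\begin{lem}\label{lem: integral representation}
For $t\in\BR$, $m\in\BZ$ and $z\in\BCx$,
\begin{align*}
\pi^2\,\bfJ_{it,m}(4\pi z)=\int_{-\infty}^{\infty}I_{t,m}(x,z)\,dx .
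\end{align*}
\end{lem}

The proof is in Appendix \ref{appendix}. It follows that $j_{t,m}(g(r,a,v))\ll_m|a/r|^{3/2}$, so the integral defining $J_{t,m}(f)$ converges absolutely, as does \eqref{eq: J in coordinates}.

When Lemma \ref{lem: integral representation} is inserted into \eqref{eq: J in coordinates}, the two phases combine into
\begin{align}\label{eq: phase}
\frac{a^2+1}{r}-\frac ar\,(y+y^{-1})=\frac{(a-y)(a-y^{-1})}{r}.
\end{align}
This is exactly quadratic in $a$, which is the reason for our choice of $r$.

\section{A Schwartz function on the torus}

Denote the Fourier transform on $\BC^2$ by
\begin{align*}
\widehat S(\rho,\xi)=\iint S(r,a)\,\psi(r\rho+a\xi)\,dr\,da .
\end{align*}
We set $\Phi(p,q)=\widehat S(-pq,\,p+q)$ and
\begin{align}\label{eq: defn of F}
F(y)=\iint\Phi(p,q)\,\psi(-py^{-1}-qy)\,dp\,dq,\qquad y\in\BCx .
\end{align}
Let $\Delta=\frac14(\partial_x^2+\partial_\theta^2)$. In terms of $\zeta=x+i\theta$, this is $\partial^2/\partial\zeta\,\partial\bar\zeta$.

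\begin{lem}\label{lem: F}
The function $\Phi$ is a Schwartz function on $\BC^2$, and $F(e^{x+i\theta})$ is a Schwartz function on $\BR\times\BR/2\pi\BZ$. Moreover,
\begin{align}\label{eq: Laplacian}
\Delta F(1)=-8\pi^2\,W(f).
\end{align}
\end{lem}

\begin{proof}
The numbers $p,q$ are the roots of $X^2-(p+q)X+pq$, so $|p|,|q|\leqslant1+|p+q|+|pq|$. Every derivative of $\Phi$ is a finite sum of polynomials times derivatives of the Schwartz function $\widehat S$, evaluated at $(-pq,p+q)$. Hence $\Phi$ is Schwartz. Now $F(y)=\widehat\Phi(-y^{-1},-y)$ and $\max(|y|,|y|^{-1})=e^{|x|}$, so $F$ and all its derivatives in $x,\theta$ decay faster than any power of $e^{-|x|}$.

For a holomorphic function $h(\zeta)$ one has $\Delta\psi(h)=-4\pi^2|h'|^2\psi(h)$. Taking $h=-pe^{-\zeta}-qe^{\zeta}$ and then $\zeta=0$, we obtain
\begin{align*}
\Delta F(1)=-4\pi^2\iint\widehat S(-pq,\,p+q)\,\psi(-p-q)\,|p-q|^2\,dp\,dq .
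\end{align*}
The map $(p,q)\mapsto(\rho,\xi)=(-pq,p+q)$ is onto $\BC^2$, is two-to-one off the diagonal, and has real Jacobian $|p-q|^2$. Therefore
\begin{align*}
\Delta F(1)=-8\pi^2\iint\widehat S(\rho,\xi)\,\psi(-\xi)\,d\rho\,d\xi=-8\pi^2S(0,1),
\end{align*}
and \eqref{eq: Laplacian} follows from \eqref{eq: S(0,1)}.
\end{proof}

\begin{prop}\label{prop: Mellin}
For all $t\in\BR$ and $m\in\BZ$,
\begin{align*}
J_{t,m}(f)=\int_{\BCx}F(y)\,\chi_{t,m}(y)\,\dx y .
\end{align*}
\end{prop}

We postpone the proof to \S\ref{sec: completion} and first deduce the theorem.

\subsection{Proof of Theorem \ref{thm: main}}

By Proposition \ref{prop: Mellin},
\begin{align*}
J_{t,m}(f)=2\int_{-\infty}^{\infty}\int_0^{2\pi}F(e^{x+i\theta})\,e^{2itx+im\theta}\,d\theta\,dx .
\end{align*}
By Lemma \ref{lem: F}, this is the Fourier transform of a Schwartz function on $\BR\times\BR/2\pi\BZ$. So it decays rapidly in $(t,m)$, and
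\begin{align*}
F(e^{x+i\theta})=\frac1{4\pi^2}\sum_{m=-\infty}^{\infty}\int_{-\infty}^{\infty}J_{t,m}(f)\,e^{-2itx-im\theta}\,dt .
\end{align*}
The operator $-\Delta$ multiplies $e^{-2itx-im\theta}$ by $t^2+m^2/4$. Applying it at $x=\theta=0$ and using \eqref{eq: Laplacian}, we find
\begin{align*}
8\pi^2\,W(f)=\frac1{4\pi^2}\sum_{m=-\infty}^{\infty}\int_{-\infty}^{\infty}J_{t,m}(f)\,(t^2+m^2/4)\,dt ,
\end{align*}
which is \eqref{eq: main}. \qed

\section{Completion of the proof of Theorem \ref{thm: main}}\label{sec: completion}

It remains to prove Proposition \ref{prop: Mellin}. Guided by \eqref{eq: phase}, we define for $r,y\in\BCx$
\begin{align*}
K(r,y)=\frac1{|r|^2}\int_{\BC}S(r,a)\,\psi\Big(\frac{(a-y)(a-y^{-1})}{r}\Big)\,da .
\end{align*}
This vanishes for $|r|$ larger than a constant depending only on $f$.

\subsection{\texorpdfstring{The integral of $K(r,y)$}{The integral of K(r,y)}}

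\begin{lem}\label{lem: K}
We have $K(r,y)\ll_f1/|r|$ uniformly in $y$, and
\begin{align*}
\int_{\BC}K(r,y)\,dr=F(y).
\end{align*}
\end{lem}

\begin{proof}
For $\varepsilon\geqslant0$ and $r\neq0$, let
\begin{align*}
K_\varepsilon(r,y)=\int_{\BC}S(r,y+rp)\,\psi\big(p(y+rp-y^{-1})\big)\,e^{-\varepsilon|p|^2}\,dp .
\end{align*}
The substitution $a=y+rp$ shows that $K_0=K$. The integrand has compact support in $p$, so $K_\varepsilon(r,y)\to K(r,y)$ as $\varepsilon\to0$.

Let $\varepsilon>0$. Write $S(r,a)=\int S_r(\xi)\psi(a\xi)\,d\xi$ by Fourier inversion in $a$. Since $S\in C_c^\infty(\BC^2)$, the number $C=\sup_r\int|S_r(\xi)|\,d\xi$ is finite. Consequently
\begin{align}\label{eq: bound for K}
|K_\varepsilon(r,y)|\leqslant C\,\sup_{\beta\in\BC}\bigg|\int_{\BC}\psi(rp^2+\beta p)\,e^{-\varepsilon|p|^2}\,dp\bigg|\leqslant\frac{C}{2|r|}.
\end{align}
To see the last inequality, rotate $p$ so that $r$ becomes $|r|$. The integral is then twice a product of two Gaussian integrals
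\begin{align*}
\int_{-\infty}^{\infty}e^{-\alpha u^2+ibu}\,du=\sqrt{\pi/\alpha}\;e^{-b^2/4\alpha},\qquad\alpha=\varepsilon\mp4\pi i|r|,\quad b\in\BR,
\end{align*}
each of modulus at most $(4|r|)^{-1/2}$. Letting $\varepsilon\to0$ in \eqref{eq: bound for K} proves the first assertion.

Next, fix $p$ and substitute $a=b+rp$ in
\begin{align*}
\Phi(p,q)=\iint S(r,a)\,\psi\big(ap+(a-rp)q\big)\,dr\,da .
\end{align*}
This exhibits $\Phi(p,\cdot)$ as the Fourier transform of the smooth compactly supported function $b\mapsto\int S(r,b+rp)\psi(p(b+rp))\,dr$. By Fourier inversion at $b=y$,
\begin{align*}
\int_{\BC}\Phi(p,q)\,\psi(-qy)\,dq=\int_{\BC}S(r,y+rp)\,\psi\big(p(y+rp)\big)\,dr .
\end{align*}
Multiply by $\psi(-py^{-1})e^{-\varepsilon|p|^2}$ and integrate in $p$. For $\varepsilon>0$ both double integrals converge absolutely, so
\begin{align*}
\iint\Phi(p,q)\,\psi(-py^{-1}-qy)\,e^{-\varepsilon|p|^2}\,dp\,dq=\int_{\BC}K_\varepsilon(r,y)\,dr .
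\end{align*}
Now let $\varepsilon\to0$. The left side tends to $F(y)$, as $\Phi$ is integrable. On the right, $r$ stays in a fixed bounded set and $1/|r|$ is locally integrable on $\BC$. By \eqref{eq: bound for K} and dominated convergence, the limit is $\int K(r,y)\,dr$.
\end{proof}

\subsection{Change of order of integration}

\begin{proof}[Proof of Proposition \ref{prop: Mellin}]
By \eqref{eq: J in coordinates} and Lemma \ref{lem: integral representation},
\begin{align*}
J_{t,m}(f)=2\iiint S(r,a)\,\psi\Big(\frac{a^2+1}{r}\Big)\,I_{t,m}(x,a/r)\,\frac{dx\,da\,dr}{|r|^2}.
\end{align*}
By \eqref{eq: bound for I}, the integrand is $O_m\big(|S(r,a)|\,|a\sinh x|^{-1/2}|r|^{-3/2}\big)$, which is integrable. So we may integrate first in $a$, then in $r$, and last in $x$. For fixed $x$ and $r\neq0$, insert the definition of $I_{t,m}$. The variables $a$ and $\theta$ range over compact sets, and \eqref{eq: phase} gives
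\begin{align*}
J_{t,m}(f)=2\int_{-\infty}^{\infty}\int_{\BC}\int_0^{2\pi}\chi_{t,m}(y)\,K(r,y)\,d\theta\,dr\,dx .
\end{align*}
The bound in Lemma \ref{lem: K} allows us to exchange the two inner integrals, and the identity in that lemma turns the integral over $r$ into $F(y)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem: integral representation}}\label{appendix}

The bound \eqref{eq: bound for I} is uniform in $t$, so both sides of the lemma are continuous in $t$ and we may assume $t\neq0$. We write $z$ in place of $4\pi z$, and put
\begin{align*}
\nu=it+\tfrac12m,\qquad\nu'=it-\tfrac12m,\qquad E(u)=e^{-i\,\Re u}.
\end{align*}
Then $\chi_{t,m}(y)=y^\nu\bar y^{\nu'}$. Define
\begin{align*}
P(t,m)=\int_0^\infty\int_0^{2\pi}y^\nu\bar y^{\nu'}E(zy)E(z/y)\,d\theta\,dx .
\end{align*}
The substitution $y\mapsto y^{-1}$ shows that the corresponding integral over $x<0$ is $P(-t,-m)$. Thus the claim is that $P(t,m)+P(-t,-m)=\pi^2\bfJ_{it,m}(z)$.

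We use the expansion
\begin{align*}
E(zy)=\sum_{k,l\geqslant0}c_{k,l}\,y^k\bar y^l,\qquad c_{k,l}=\frac{(-iz/2)^k(-i\bar z/2)^l}{k!\,l!},
\end{align*}
and Weber's integral \cite[\S13.24]{Wat},
\begin{align*}
\int_0^\infty J_n(u)\,u^{\sigma-1}du=\frac{2^{\sigma-1}\,\Gamma\big(\frac12(n+\sigma)\big)}{\Gamma\big(1+\frac12(n-\sigma)\big)},\qquad0<\Re\sigma<\tfrac12 .
\end{align*}
The latter holds for all $n\in\BZ$, negative $n$ being covered by $J_{-n}=(-1)^nJ_n$ and the reflection formula.

Suppose that $\alpha-\alpha'=n\in\BZ$ and that $\sigma=\alpha+\alpha'$ satisfies $\Re\sigma<\frac12$, $\sigma\notin\BZ$. Then
\begin{equation}\label{eq: incomplete gamma}
\begin{split}
\int_0^\infty\int_0^{2\pi}y^\alpha\bar y^{\alpha'}E(zy)\,d\theta\,dx
={}&\frac{\pi(-i)^n\,\Gamma(\alpha)}{\Gamma(1-\alpha')}\,(z/2)^{-\alpha}(\bar z/2)^{-\alpha'}\\
&-2\pi\sum_{l'-k'=n}\frac{c_{k',l'}}{\sigma+k'+l'}.
\end{split}
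\end{equation}
Indeed, for $0<\Re\sigma<\frac12$, the first term on the right is the integral over all $x\in\BR$, by \eqref{eq: Bessel's integral} and Weber's integral. The term subtracted is the integral over $x<0$, computed from the expansion of $E(zy)$. For fixed $n$ both sides are holomorphic in $\sigma$ in the stated region, so \eqref{eq: incomplete gamma} holds throughout it.

Now expand $E(z/y)=\sum c_{k,l}\,y^{-k}\bar y^{-l}$ in $P(t,m)$. Termwise integration is allowed, because each term with $(k,l)\neq(0,0)$ is bounded by $|c_{k,l}|e^{-x}$. Apply \eqref{eq: incomplete gamma} with $\alpha=\nu-k$ and $\alpha'=\nu'-l$, and use
\begin{align*}
\Gamma(\nu-k)=\frac{(-1)^k\pi}{\sin(\pi\nu)\,\Gamma(1-\nu+k)}.
\end{align*}
The first terms sum to a product of two Bessel series, and we obtain
\begin{align*}
P(t,m)=\frac{\pi^2(-i)^m}{\sin\pi\nu}\,J_{-\nu}(z)J_{-\nu'}(\bar z)-2\pi\sum_{k-l-k'+l'=m}\frac{c_{k,l}\,c_{k',l'}}{2it-k-l+k'+l'}.
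\end{align*}
The last sum converges absolutely, since its denominators have modulus at least $2|t|$. Exchanging $(k,l)$ with $(k',l')$ shows that it changes sign under $(t,m)\mapsto(-t,-m)$, so it cancels in $P(t,m)+P(-t,-m)$.

Finally, $J_{-\nu}(z)J_{-\nu'}(\bar z)=J_{it,m}(z)$, and $(-i)^m/\sin\pi\nu$ equals $1/(i\sinh\pi t)$ for $m$ even and $1/(i\cosh\pi t)$ for $m$ odd. Comparison with \eqref{eq: defn of JJ} finishes the proof. \qed

\begin{thebibliography}{BaM}

\bibitem[BaM]{BaM}
E.~M. Baruch and Z.~Mao.
\newblock A {W}hittaker-{P}lancherel inversion formula for $\mathrm{SL}(2,\mathbb{R})$.
\newblock {\em J. Funct. Anal.}, 238(1):221--244, 2006.

\bibitem[BP]{BP}
R.~Beuzart-Plessis.
\newblock Plancherel formula for $\mathrm{GL}_n(F)\backslash\mathrm{GL}_n(E)$ and applications to the {I}chino-{I}keda and formal degree conjectures for unitary groups.
\newblock {\em arXiv:1812.00047}, 2018.

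\bibitem[BrM]{BrM}
R.~W. Bruggeman and Y.~Motohashi.
\newblock Sum formula for {K}loosterman sums and fourth moment of the {D}edekind zeta-function over the {G}aussian number field.
\newblock {\em Funct. Approx. Comment. Math.}, 31:23--92, 2003.

\bibitem[CQ]{CQ}
J.~Chai and Z.~Qi.
\newblock Bessel identities in the {W}aldspurger correspondence over the complex numbers.
\newblock {\em arXiv:1802.01229}, 2018.

\bibitem[Jac]{Jac}
H.~Jacquet.
\newblock On the nonvanishing of some $L$-functions.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 97(1-3):117--155, 1987.

\bibitem[Kna]{Kna}
A.~W. Knapp.
\newblock {\em Representation Theory of Semisimple Groups, an Overview Based on Examples}.
\newblock Princeton University Press, Princeton, NJ, 1986.

\bibitem[LG]{LG}
H.~Lokvenec-Guleska.
\newblock {\em Sum Formula for $\mathrm{SL}_2$ over Imaginary Quadratic Number Fields}.
\newblock Ph.D. Thesis. Utrecht University, 2004.

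\bibitem[Qi]{Qi}
Z.~Qi.
\newblock Theory of fundamental {B}essel functions of high rank.
\newblock {\em arXiv:1612.03553}, 2016.

\bibitem[QY]{QY}
Z.~Qi and C.~Yang.
\newblock A {W}hittaker-{P}lancherel inversion formula for $\mathrm{SL}_2(\mathbb{C})$.
\newblock {\em arXiv:1808.03882}, 2018.

\bibitem[Rud]{Rud}
Z.~Rudnick.
\newblock {\em Poincar\'e Series}.
\newblock Ph.D. Thesis. Yale University, 1990.

\bibitem[Sak]{Sak}
Y.~Sakellaridis.
\newblock Transfer operators and {H}ankel transforms between relative trace formulas, {I}: character theory.
\newblock {\em arXiv:1804.02383}, 2018.

\bibitem[SV]{SV}
Y.~Sakellaridis and A.~Venkatesh.
\newblock Periods and harmonic analysis on spherical varieties.
\newblock {\em Ast\'erisque}, 396, 2017.

\bibitem[Wal]{Wal}
N.~R. Wallach.
\newblock The {W}hittaker {P}lancherel theorem.
\newblock {\em Japan. J. Math.}, 19:1--65, 2024.

\bibitem[Wat]{Wat}
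G.~N. Watson.
\newblock {\em A Treatise on the Theory of Bessel Functions}.
\newblock Cambridge University Press, Cambridge, 1944.

\end{thebibliography}

\end{document}
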